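\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\setlist[enumerate]{label={\rm(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\Re}{\operatorname{Re}}

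\begin{document}

\title[Poincar\'e and Korn inequalities on domains]{On Poincar\'e and Korn
Inequalities for Operators with Infinite Dimensional Nullspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a homogeneous differential operator with constant coefficients and
constant rank. We ask whether the distance of a map $u$ from the nullspace of
$\A$ on a domain is controlled by $\A u$ on the same domain. We prove that such
Poincar\'e and Korn inequalities hold on all bounded Lipschitz domains if and
only if the generic range of the symbol of $\A$ extends continuously to all
non-zero complex frequencies. In two dimensions this is always the case. In every
higher dimension we find elliptic operators for which the inequalities fail
already on a ball. This settles a problem recorded by Irving, Li and
Rai\c{t}\u{a}. The positive part rests on an $L^p$-extension theorem,
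$1\le p\le\infty$, for fields subject to a differential constraint of constant
complex rank. We obtain it by comparing polynomial projections on balls that
approach the boundary, a method which Breit, Diening and Gmeineder devised for
traces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim of the Paper}
Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. The
inequalities of Poincar\'e and Korn say that a map whose gradient, or symmetric
gradient, is small on $\Omega$ is close to a map for which this quantity
vanishes. The same can be asked of any non-zero operator
\begin{equation}\label{eq:form}
\A=\sum_{|\alpha|=k}\A_\alpha\partial^\alpha,\qquad
\A_\alpha\in\R^{K\times N},\quad k\ge1 .
\end{equation}
With $N(\A;\Omega):=\{\pi\in\mathcal D'(\Omega;\R^N)\colon\A\pi=0\}$, the
\emph{Poincar\'e inequality} and the \emph{Korn inequality} for $\A$ read
\begin{align}
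\inf_{\pi\in N(\A;\Omega)}\|u-\pi\|_{W^{k-1,p}(\Omega)}
&\le c\,\|\A u\|_{L^p(\Omega)}&&(1\le p\le\infty),\label{eq:P}\\
\inf_{\pi\in N(\A;\Omega)}\|u-\pi\|_{W^{k,p}(\Omega)}
&\le c\,\|\A u\|_{L^p(\Omega)}&&(1<p<\infty),\label{eq:K}
\end{align}
for all $u\in C^\infty(\overline\Omega;\R^N)$. The nullspace may have infinite
dimension, as it does for the divergence, the curl or the Laplacian.

On the whole space the matter is well understood. Write
$\A[\zeta]:=\sum_{|\alpha|=k}\zeta^\alpha\A_\alpha$ for the symbol. For
$\mathbb K\in\{\R,\C\}$, one says that $\A$ has \emph{constant rank over
$\mathbb K$} if the rank of $\A[\zeta]$ is the same for all
$\zeta\in\mathbb K^n\setminus\{0\}$. If $\A[\zeta]$ is injective for these
$\zeta$, then $\A$ is called \emph{elliptic} or \emph{$\C$-elliptic},
respectively. Constant rank over $\R$ yields the analogue of \eqref{eq:K} on
$\R^n$ and on the torus by Fourier multipliers, see \textsc{Fonseca \& M\"uller}
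\cite{FM}. \textsc{Guerra \& Rai\c{t}\u{a}} \cite{GuR} proved that it is also
necessary.

Multipliers do not give estimates up to the boundary. In their work on partial
regularity, \textsc{Irving, Li \& Rai\c{t}\u{a}} \cite[Open Problem~1.1]{ILR} ask
whether inequalities of the type \eqref{eq:P} hold for all operators of constant
rank over $\R$. They point out that the variants with $k$ derivatives, or with
other exponents on the left, are open as well, even for elliptic operators. We
answer this question, and we solve the \textbf{classification problem} behind it:
\emph{Determine the operators of constant rank over $\R$ that satisfy
\eqref{eq:P}, or \eqref{eq:K}, on every bounded Lipschitz domain.}

\subsection{Context and Earlier Results}
The nullspace is finite dimensional precisely for $\C$-elliptic operators. For
these, \eqref{eq:P} and \eqref{eq:K} go back to the representation formulas of
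\textsc{Smith} \cite{Smith}; see also \cite{BDG,GR}. Positive results with an
infinite dimensional nullspace are known for particular classes. The exterior
derivative on Lipschitz domains is covered by \textsc{Costabel \& McIntosh}
\cite{CM}, and operators with surjective symbol by \textsc{Arroyo-Rabasa}
\cite{AR}. Operators of constant rank over $\C$ were studied by
\textsc{H\"ark\"onen, Nicklasson \& Rai\c{t}\u{a}} \cite{HNR} and by
\textsc{Gmeineder \& Schiffer} \cite{GS1}, who proved a Poincar\'e-type lemma for
them in two dimensions.

For $p=2$ and smooth boundaries, \eqref{eq:K} is related to the coerciveness of
the Neumann problem for elliptic complexes, which was analysed by
\textsc{Sweeney} \cite{Swe}. The operator $\bar\partial$ in several variables
shows that the domain can matter. It has closed range in $L^2$ on bounded
pseudoconvex domains by \textsc{H\"ormander}'s theorem \cite{Hor}, but not on all
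bounded domains, cf.\ \textsc{Laurent-Thi\'ebaut \& Shaw} \cite{LS}. We are not
aware of an earlier condition that is necessary and sufficient for \eqref{eq:P}
or \eqref{eq:K} on Lipschitz domains.

\subsection{Main Results}
Throughout, $r$ denotes the maximal rank of $\A[\zeta]$ for $\zeta\in\C^n$. It is
attained on a dense open subset of $\C^n$, and on a dense open subset of $\R^n$.

\begin{definition}\label{def:stable}
We call $a\in\C^K$ a \emph{limit vector at $\zeta\in\C^n\setminus\{0\}$} if there
are $\zeta_j\to\zeta$ and $w_j\in\C^N$ with $\A[\zeta_j]w_j\to a$. Let
$\cR(\zeta)$ be the complex span of these vectors. We say that $\A$ has
\emph{$\C$-stable range} if $\dim\cR(\zeta)=r$ for all
$\zeta\in\C^n\setminus\{0\}$.
\end{definition}

Thus the rank may drop at complex frequencies, provided that the generic range
extends continuously across them. This can be read off from the minors of the
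symbol, see Lemma~\ref{lem:stable}. An elliptic operator, for instance, has
$\C$-stable range if and only if its maximal minors, \emph{divided by their
greatest common divisor}, have no common zero in $\C^n\setminus\{0\}$.

\begin{theorem}\label{thm:main}
Let $\A$ be of the form \eqref{eq:form} and have constant rank over $\R$. Then
the following four statements are equivalent.
\begin{enumerate}
\item On every bounded Lipschitz domain, \eqref{eq:P} holds for all
$1\le p\le\infty$ and \eqref{eq:K} holds for all $1<p<\infty$.
\item Inequality \eqref{eq:K} holds on the unit ball for some $1<p<\infty$.
\item For every bounded smooth domain $\Omega$ there are $s\in\mathbb N_0$ and
$c>0$ such that
\begin{equation}\label{eq:W}
\inf_{\pi\in N(\A;\Omega)}\|u-\pi\|_{L^1(\Omega)}
\le c\,\|\A u\|_{C^s(\overline\Omega)}
\qquad\text{for all }u\in C^\infty(\overline\Omega;\R^N).
\end{equation}
\item $\A$ has $\C$-stable range.
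\end{enumerate}
\end{theorem}

So either the strongest inequalities hold on all Lipschitz domains, or there is a
smooth domain on which no finite number of derivatives of $\A u$ controls $u$
modulo the nullspace. Statement (b) by itself forces constant rank over $\R$, see
Proposition~\ref{prop:korn}. Hence the theorem classifies \eqref{eq:K} among
\emph{all} operators \eqref{eq:form}.

We do not classify the operators that satisfy \eqref{eq:P} on one fixed domain.
On the ball this class is strictly larger, since for $p=2$ it contains
$\bar\partial$ on $\C^2$. Whether it contains every constant rank operator is
decided by our second result.

\begin{theorem}\label{thm:ball}
\begin{enumerate}
\item If $n=2$, then every operator of constant rank over $\R$ satisfies
\eqref{eq:P} and \eqref{eq:K} on every bounded Lipschitz domain.
\item Let $n\ge3$, $k\ge1$, $s\in\mathbb N_0$, and let $\Omega$ be the unit ball
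or the cube $(-1,1)^n$. There is an elliptic operator $\A$ of order $k$ such that
for no $j\in\mathbb N_0$ and no $c>0$ the inequality
\[
\inf_{\pi\in N(\A;\Omega)}\|D^j(u-\pi)\|_{L^1(\Omega)}
\le c\,\|\A u\|_{C^s(\overline\Omega)}
\]
holds for all $u\in C^\infty(\overline\Omega;\R^N)$.
\end{enumerate}
\end{theorem}

\subsection{Extension of Constrained Fields}
To prove sufficiency we extend the field $\A u$, rather than $u$, beyond the
boundary and keep its compatibility conditions intact. For a homogeneous operator
$\LL$ acting on $\R^K$-valued maps and an open set $U$, put
\[
Z^p(U):=\{f\in L^p(U;\R^K)\colon\LL f=0\text{ in }\mathcal D'(U)\}.
\]

\begin{theorem}[Extension theorem]\label{thm:ext}
\begin{enumerate}
\item Let $\LL$ have constant rank over $\C$ and let $\Omega$ be a bounded
Lipschitz domain. There are an open set $\Omega'\supset\overline\Omega$ and a
linear map $E\colon Z^1(\Omega)\to Z^1(\Omega')$ with $Ef=f$ in $\Omega$ and
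\[
\|Ef\|_{L^p(\Omega')}\le c\,\|f\|_{L^p(\Omega)}
\qquad\text{for all }f\in Z^p(\Omega),\ 1\le p\le\infty .
\]
\item Conversely, let $\LL$ have constant rank over $\R$ and let $B$ be the unit
ball. If there is a bounded linear extension operator $Z^p(B)\to Z^p(B')$ for
some $1<p<\infty$ and some open $B'\supset\overline B$, then $\LL$ has constant
rank over $\C$.
\end{enumerate}
\end{theorem}

Extensions of this kind were constructed for the divergence in \cite{KMPT} and
for differential forms in \cite{HLZ}. For divergence-free fields at the endpoint
exponents we refer to \textsc{Gmeineder \& Schiffer} \cite{GS2}.

The idea of our construction is due to \textsc{Breit, Diening \& Gmeineder}
\cite{BDG}. To define traces for $\C$-elliptic operators, they replace a map near
$\partial\Omega$ by its projections onto the nullspace, taken on reflected balls
at depth $2^{-j}$. The difference of two consecutive replacements only sees a
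strip at that depth, and so the differences can be summed. We project onto the
polynomial part of the nullspace of $\LL$, up to a fixed degree. The additional
observation is that the difference of two consecutive projections has a
\emph{potential} which only sees the same strip. Cutting off these potentials
does not violate the constraint.

The algebra behind this combines Smith's use of the Nullstellensatz \cite{Smith}
with a variant of the potentials of \textsc{Rai\c{t}\u{a}} \cite{Rai}. Dyadic
kernels supported in a cone also underlie \textsc{Rychkov}'s extension operator
\cite{Ryc} for unconstrained functions.

\subsection{Organisation of the Paper}
Section~\ref{sec:alg} contains the algebraic facts and examples. In
Section~\ref{sec:ext} we compare projections and prove
Theorem~\ref{thm:ext}(a). Section~\ref{sec:ineq} gives the proofs of
Theorem~\ref{thm:main} and Theorem~\ref{thm:ext}(b). Theorem~\ref{thm:ball} is
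proved in Section~\ref{sec:ball}.

\section{Operators with $\C$-Stable Range}\label{sec:alg}

\subsection{Notation}
All operators are homogeneous and have constant real coefficients. Auxiliary
operators may vanish or have order zero. The product $a\cdot b=\sum_ia_ib_i$ is
bilinear also for complex vectors. We put
$\A^*:=\sum_\alpha\A_\alpha^\top\partial^\alpha$, so that
$\int\mu\cdot\A u=(-1)^k\int\A^*\mu\cdot u$ for test functions $\mu$. By taking
real and imaginary parts, all the inequalities above carry over to complex valued
maps. We write $X\lesssim Y$ if $X\le cY$ with a constant independent of the
functions and scales involved.

\subsection{Consequences of the Rank Conditions}

\begin{lemma}\label{lem:alg}
Let $\LL$ be a homogeneous operator.
\begin{enumerate}
\item If $\LL\neq0$ has constant rank over $\R$, then there are a homogeneous
operator $\G$ and a homogeneous polynomial $g$, positive on
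$\R^n\setminus\{0\}$, such that $\LL\G\LL=g(\partial)\LL$.
\item If $\LL$ has constant rank over $\C$, then there are $d\ge1$ and
homogeneous operators $\PP_\alpha$ of order $d$, indexed by $|\alpha|=d$, such
that $\LL\PP_\alpha=0$ and
\begin{equation}\label{eq:Palpha}
\PP_\alpha f=\partial^\alpha f\qquad\text{on every open set on which }\LL f=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $\LL=0$ take $\PP_\alpha=\partial^\alpha$. Otherwise let $\varrho\ge1$ be the
maximal rank of the symbol. Let $\Delta\not\equiv0$ be a $\varrho\times\varrho$
minor, with rows $I$ and columns $J$. Let $M_\Delta$ be the matrix of the size of
$\LL^\top$ which has the adjugate of this submatrix in the positions $J\times I$
and zeros elsewhere. Then
\[
\LL[\zeta]M_\Delta[\zeta]\LL[\zeta]=\Delta(\zeta)\LL[\zeta].
\]
Indeed, both sides agree in the columns $J$. Where $\Delta(\zeta)\ne0$, the other
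columns of $\LL[\zeta]$ are linear combinations of these. So the identity holds
on a dense set, and hence everywhere. For (a) take $g:=\sum_\Delta\Delta^2$ and
$\G[\zeta]:=\sum_\Delta\Delta(\zeta)M_\Delta[\zeta]$.

In (b) the minors have no common zero in $\C^n\setminus\{0\}$. By the
Nullstellensatz there is $d\ge1$ with
$\zeta^\alpha=\sum_\Delta c_{\alpha,\Delta}(\zeta)\Delta(\zeta)$ for all
$|\alpha|=d$. The polynomials $c_{\alpha,\Delta}$ can be taken real and
homogeneous. The operators with symbols
\[
\PP_\alpha[\zeta]:=\zeta^\alpha\Id
-\sum_\Delta c_{\alpha,\Delta}(\zeta)M_\Delta[\zeta]\LL[\zeta]
\]
have both properties.
\end{proof}

\subsection{The Range Condition}
Choose $r$ columns $a_1(\zeta),\dots,a_r(\zeta)$ of $\A[\zeta]$ which are
linearly independent for some $\zeta$, and write
\[
a_1(\zeta)\wedge\dots\wedge a_r(\zeta)=h(\zeta)\,\mathfrak p(\zeta),
\]
where $h$ is the greatest common divisor of the components of the left-hand side.
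Then $\mathfrak p$ is a real homogeneous polynomial with values in
$\bigwedge^r\R^K$. Its components have no common factor over $\R$, and hence none
over $\C$.

Since the rank equals $r$ on a dense set and the Grassmannian is compact, we
always have $\dim\cR(\zeta)\ge r$. Moreover, $\cR(\lambda\zeta)=\cR(\zeta)$ for
$\lambda\in\C\setminus\{0\}$.

\begin{lemma}\label{lem:stable}
The following conditions are equivalent.
\begin{enumerate}
\item $\A$ has $\C$-stable range.
\item $\mathfrak p(\zeta)\ne0$ for all $\zeta\in\C^n\setminus\{0\}$.
\item There is a homogeneous operator $\LL$ with $\LL\A=0$ and
$\dim_\C\ker\LL[\zeta]=r$ for all $\zeta\in\C^n\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Fix $\zeta_0\ne0$. On the dense set where
$h\mathfrak p\ne0$, the components of $\mathfrak p(\zeta)$ are Pl\"ucker
coordinates of $\im\A[\zeta]$. As $\zeta\to\zeta_0$ within this set, every
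accumulation point of $\im\A[\zeta]$ in the Grassmannian is contained in
$\cR(\zeta_0)$, and so equals it. Choose a Pl\"ucker coordinate $I$ which does
not vanish at $\cR(\zeta_0)$. Then $|\mathfrak p|\le c|\mathfrak p_I|$ near
$\zeta_0$, first on the dense set and then by continuity. Suppose that
$\mathfrak p(\zeta_0)=0$. Then some irreducible complex factor $q$ of
$\mathfrak p_I$ vanishes at $\zeta_0$, and $\mathfrak p$ vanishes on a non-empty
relatively open part of the irreducible hypersurface $\{q=0\}$. Such a part is
Zariski dense in the hypersurface. Thus $q$ divides all components of
$\mathfrak p$, a contradiction.

(b)$\Rightarrow$(c). Put $\LL[\zeta]a:=\mathfrak p(\zeta)\wedge a$. Since the
rank of $\A[\zeta]$ is at most $r$, we have $h(\zeta)\LL[\zeta]\A[\zeta]=0$, and
so $\LL\A=0$. The $r$-vector $\mathfrak p(\zeta)$ is decomposable where
$h(\zeta)\ne0$, and hence everywhere. For $\zeta\ne0$ it is non-zero, so the
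kernel of $\LL[\zeta]$ has dimension $r$.

(c)$\Rightarrow$(a). By continuity, $\cR(\zeta)\subset\ker\LL[\zeta]$.
\end{proof}

\begin{example}\label{ex:ops}
\begin{enumerate}
\item If $\A$ has constant rank over $\C$, then $\im\A[\zeta]$ depends
continuously on $\zeta\ne0$, and the range is $\C$-stable. It is also
$\C$-stable if $r=K$.
\item The operator $(\operatorname{div},\operatorname{curl})$ on $\R^3$ belongs
to neither class. Its range is $\C$-stable, as one sees from
$\LL(f_0,f):=\operatorname{div}f$.
\item For $n=2$ \emph{every} operator has $\C$-stable range. Indeed, binary forms
with a common zero in $\C^2\setminus\{0\}$ have a common linear factor.
\item The scalar operator $u\mapsto(\partial_1^2u+\partial_2^2u,\partial_3^2u)$
on $\R^3$ is elliptic. Its range is not $\C$-stable, because
$\mathfrak p=(\zeta_1^2+\zeta_2^2,\zeta_3^2)$ vanishes at $(1,i,0)$. The same
happens for $\bar\partial$ on functions $\C^2\cong\R^4\to\C\cong\R^2$. Here the
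minors $\zeta_1^2+\zeta_2^2$ and $\zeta_3^2+\zeta_4^2$ are coprime, and the rank
drops at $(1,i,0,0)$.
\end{enumerate}
\end{example}

Both necessity proofs will use the following test. Each $\zeta\in\C^n$ with
$\Re\zeta\ne0$ can be written uniquely as
\begin{equation}\label{eq:zeta}
\zeta=z\nu+i\xi,\qquad \nu,\xi\in\R^n,\quad|\nu|=1,\quad\xi\cdot\nu=0,
\quad z\in\C,\quad\Re z>0,
\end{equation}
and $z,\nu,\xi$ depend continuously on $\zeta$.

\begin{lemma}\label{lem:test}
Suppose that
\begin{equation}\label{eq:test}
\int_\R m(t)\cdot a\,e^{zt}\,dt=0
\end{equation}
whenever $\zeta$ is as in \eqref{eq:zeta}, $a$ is a limit vector at $\zeta$, and
$m\in C_c^\infty((-\infty,0);\C^K)$ satisfies
\begin{equation}\label{eq:m}
\A^*\big(e^{-i\xi\cdot x}m(x\cdot\nu)\big)=0,\qquad\text{that is,}\qquad
\A[\nu\partial_t-i\xi]^\top m=0 .
\end{equation}
Then $\A$ has $\C$-stable range.
\end{lemma}

\begin{proof}
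By homogeneity it suffices to show $\dim\cR(\zeta)\le r$ for $\zeta$ as in
\eqref{eq:zeta}. The matrix $\A[\tau\nu+i\xi]^\top$ over $\C[\tau]$ has rank at
most $r$. By the Smith normal form there is an invertible $K\times K$ matrix over
$\C[\tau]$ with $K-r$ columns $\ell(\tau)$ that satisfy
$\A[\tau\nu+i\xi]^\top\ell(\tau)\equiv0$. The values of these columns at $\tau=z$
are linearly independent. Pick $\psi\in C_c^\infty((-\infty,0);\C)$ with
$\int\psi e^{zt}\,dt=1$. Then $m:=\ell(-\partial_t)\psi$ satisfies \eqref{eq:m},
and \eqref{eq:test} reads $\ell(z)\cdot a=0$. So the limit vectors at $\zeta$
obey $K-r$ independent linear equations.
\end{proof}

\section{Projections and Extensions}\label{sec:ext}

In this section $\LL$ has constant rank over $\C$, and $d$ and $\PP_\alpha$ are
as in Lemma~\ref{lem:alg}(b). For a tuple $v=(v_\alpha)_{|\alpha|=d}$ we write
$\PP v:=\sum_\alpha\PP_\alpha v_\alpha$. Then $\LL\PP=0$.

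\subsection{Reflected Balls}
Let $\Omega$ be a bounded Lipschitz domain and $\delta(x):=\dist(x,\Omega)$. Fix
$x_0\in\partial\Omega$. There are a unit vector $e$ and $\gamma\in(0,\frac14)$
such that $B(\bar x+te,4\gamma t)\subset\Omega$ for all
$\bar x\in\overline\Omega$ near $x_0$ and all small $t>0$. We regard
$B(x+te,\gamma t)$ as the reflected ball of $x$ at scale $t$. The reflected balls
at the scales between $t/2$ and $t$ fill the set $x+tC$, where
\[
C:=\bigcup_{1/2\le\sigma\le1}B(\sigma e,\sigma\gamma),\qquad
\overline C\subset B(0,2).
\]
There are an open ball $O\ni x_0$ and $\eps_0>0$ such that, for $x\in O$ and
$0<t\le\eps_0$,
\begin{equation}\label{eq:geom}
\delta(x)<\gamma t\quad\Longrightarrow\quad
x+t\overline C\subset\{y\in\Omega\colon\dist(y,\partial\Omega)\ge\gamma t/2\}.
\end{equation}
To see this, let $\bar x\in\overline\Omega$ be closest to $x$. Each point of
$x+t\overline C$ lies in $B(\bar x+\sigma te,3\gamma\sigma t)$ for some
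$\sigma\in[\frac12,1]$, while $B(\bar x+\sigma te,4\gamma\sigma t)\subset\Omega$.
We call such a ball $O$ a \emph{patch}.

We put $M_tf(x):=|C|^{-1}\int_C|f(x+ty)|\,dy$. By Minkowski's inequality,
\begin{equation}\label{eq:M}
\|M_tf\|_{L^p(X)}\le\|f\|_{L^p(X+tC)}\qquad
\text{for measurable }X\subset\R^n,\ 1\le p\le\infty.
\end{equation}

\subsection{Comparison of Projections}
Fix $\omega\in C_c^\infty(B(e,\gamma))$ with integral one. Let $T_tf(x)$ be the
value at $x$ of the Taylor polynomial of $f$ of degree $d-1$, averaged over the
reflected ball of $x$:
\begin{equation}\label{eq:T}
T_tf(x):=\int\omega(y)\sum_{|\beta|<d}\frac{(-ty)^\beta}{\beta!}\,
\partial^\beta f(x+ty)\,dy=\int\varphi(y)f(x+ty)\,dy .
\end{equation}
Here $\varphi:=\sum_{|\beta|<d}\partial^\beta(y^\beta\omega)/\beta!$ has integral
one, and the last expression makes sense for $f\in L^1_{\rm loc}$. If $\LL f=0$,
then the averaged Taylor polynomial is annihilated by $\LL$ as well. So it is a
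projection of $f$ onto a finite dimensional part of the nullspace.

\begin{lemma}\label{lem:compare}
Let $U\subset\R^n$ be open, $f\in Z^1(U)$ and $t>0$. On the open set
$\{x\colon x+t\overline C\subset U\}$ we have $\LL T_tf=0$, and there is a smooth
tuple $v_t$, depending linearly on $f$, such that
\begin{equation}\label{eq:compare}
T_{t/2}f-T_tf=\PP v_t,\qquad
|T_tf|+\sum_{l=0}^dt^{l-d}|D^lv_t|\lesssim M_tf .
\end{equation}
\end{lemma}

\begin{proof}
For $|\alpha|=d$ define
\[
\psi_\alpha(y):=\frac{(-1)^dd}{\alpha!}\,y^\alpha
\int_{1/2}^1\omega\Big(\frac y\sigma\Big)\frac{d\sigma}{\sigma^{n+1}},\qquad
v_{t,\alpha}(x):=t^d\int\psi_\alpha(y)f(x+ty)\,dy .
\]
Since $\varphi,\psi_\alpha\in C_c^\infty(C)$, the estimate in \eqref{eq:compare}
holds, and $\LL T_tf=\LL v_{t,\alpha}=0$ on the set in question.

Let $f$ for the moment be any smooth map on $\R^n$, and let
$F(\tau):=f(x+\tau y)$. The sum in \eqref{eq:T} at scale $\tau$ equals
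$\sum_{l<d}(-\tau)^lF^{(l)}(\tau)/l!$. Its derivative in $\tau$ is
\[
\frac{(-\tau)^{d-1}}{(d-1)!}F^{(d)}(\tau)
=(-\tau)^{d-1}\sum_{|\alpha|=d}\frac d{\alpha!}\,y^\alpha\,
\partial^\alpha f(x+\tau y).
\]
We integrate over $t/2<\tau<t$ and against $\omega(y)\,dy$. After substituting
$\tau=\sigma t$ and rescaling $y$, this gives
$T_{t/2}f-T_tf=\sum_\alpha\partial^\alpha v_{t,\alpha}$. This is an identity
between convolution kernels, so it also holds for our $f\in Z^1(U)$. Finally,
$\partial^\alpha v_{t,\alpha}=\PP_\alpha v_{t,\alpha}$ by \eqref{eq:Palpha}.
\end{proof}

\subsection{The Extension Operator}
A partition of unity applied to $f$ would destroy the constraint. As in de Rham's
regularisation of currents, we therefore treat the patches one after another.

\begin{lemma}\label{lem:step}
Let $\Gamma,\Gamma'\subset\partial\Omega$ be compact, with $\Gamma'$ contained in
a patch $O$. Let $U\supset\Omega\cup\Gamma$ be open and bounded. Then there are a
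bounded open set $U'\supset\Omega\cup\Gamma\cup\Gamma'$ and linear maps
\[
R\colon Z^1(U)\to Z^1(U'),\qquad F\colon Z^1(U)\to Z^1(\R^n),
\]
bounded in the $L^p$-norms uniformly for $1\le p\le\infty$, such that $f=Rf+Ff$
in $\Omega$.
\end{lemma}

\begin{proof}
Choose $\theta\in C_c^\infty(O)$ with $\theta=1$ on an open set
$O_1\supset\Gamma'$. Choose $0<\eps\le\eps_0$ with
$\{\dist(\cdot,\Gamma)<3\eps\}\subset U$, and set
\[
V:=\Omega\cup\{\dist(\cdot,\Gamma)<\eps\},\qquad
t_j:=2^{-j}\eps\quad(j\ge0).
\]
If $\Gamma$ is empty, this means $V=\Omega$. Let $f\in Z^p(U)$.

\emph{Step 1: The map $R$.} For $x\in V\cap O$ and all $j$ we have
$x+t_j\overline C\subset U$, by \eqref{eq:geom} and the choice of $\eps$. By
\eqref{eq:M} and \eqref{eq:compare}, the series $v:=\sum_jv_{t_j}$ converges in
$W^{d-1,p}(V\cap O)$, with norm $\lesssim\|f\|_{L^p(U)}$. Since $T_{t_j}f\to f$
in $L^1(V\cap O)$, summing \eqref{eq:compare} yields $\PP v=f-T_\eps f$ in
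$V\cap O$. The commutator $[\PP,\theta]$ has order at most $d-1$. Hence
\[
Rf:=f-\PP(\theta v)=(1-\theta)f+\theta T_\eps f-[\PP,\theta]v
\qquad\text{in }V
\]
belongs to $Z^p(V)$ and has norm $\lesssim\|f\|_{L^p(U)}$. On $V\cap O_1$ it
equals $T_\eps f$. By \eqref{eq:geom} and Lemma~\ref{lem:compare}, the map
$T_\eps f$ belongs to $Z^p(V_1)$, with the same bound, where
$V_1:=O_1\cap\{\delta<\gamma\eps\}\supset\Gamma'$. We put $Rf:=T_\eps f$ on $V_1$
and $U':=V\cup V_1$.

\emph{Step 2: The map $F$.} Choose $\rho_j\in C^\infty_c(\R^n)$ with
\[
\rho_j=1\text{ on }\{\delta\le\gamma t_j/4\},\qquad
\spt\rho_j\subset\{\delta<\gamma t_j/2\},\qquad
|D^l\rho_j|\lesssim t_j^{-l}\quad(0\le l\le d).
\]
By \eqref{eq:geom} and \eqref{eq:compare}, $\rho_jv_{t_j}$ is well defined and
smooth in $O$, and
\begin{equation}\label{eq:cut}
|D^l(\rho_jv_{t_j})|\lesssim
t_j^{d-l}\,\mathbf 1_{\{\delta<\gamma t_j/2\}}M_{t_j}f\qquad(0\le l\le d).
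\end{equation}
So $\tilde v:=\sum_j\rho_jv_{t_j}$ converges in $W^{d-1,p}(O)$, with norm
$\lesssim\|f\|_{L^p(\Omega)}$. Define $Ff:=\PP(\theta\tilde v)$ as a distribution
on $\R^n$. Then $\LL Ff=0$. Since $\tilde v=v$ in $\Omega\cap O$, we have
$f=Rf+Ff$ in $\Omega$. It remains to prove that $\PP\tilde v$ is a function with
\begin{equation}\label{eq:goal}
\|\PP\tilde v\|_{L^p(O)}\lesssim\|f\|_{L^p(\Omega)}.
\end{equation}

\emph{Step 3: Summation over strips.} The strips
\[
\Sigma_j:=\{y\in\Omega\colon\gamma t_j/2\le\dist(y,\partial\Omega)\le2t_j\}
\]
have bounded overlap. If $x$ belongs to
$X_j:=(O\setminus\Omega)\cap\{\delta<\gamma t_j/2\}$, then
$x+t_jC\subset\Sigma_j$ by \eqref{eq:geom}. Thus \eqref{eq:M} gives
\begin{equation}\label{eq:strip}
\|M_{t_j}f\|_{L^p(X_j)}\le\|f\|_{L^p(\Sigma_j)} .
\end{equation}
By \eqref{eq:cut} and \eqref{eq:strip} with $p=1$, the series
$\sum_j\PP(\rho_jv_{t_j})$ converges absolutely in $L^1(O\setminus\Omega)$. In
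$O\cap\Omega$ its partial sums are $T_{t_J}f-T_\eps f$, and these converge in
$L^1$ to $f-T_\eps f$. So the series converges in $L^1(O)$, and its sum is the
distribution $\PP\tilde v$. In particular, no singular term appears on
$\partial\Omega$.

The bound \eqref{eq:goal} is now clear on $O\cap\Omega$. On
$\{\delta\ge\gamma\eps/2\}$ we have $\PP\tilde v=0$. Up to the null set
$\partial\Omega$, the rest of $O$ is the disjoint union of the layers
$Y_m:=O\cap\{\gamma t_m/4\le\delta<\gamma t_m/2\}\subset X_m$, $m\ge0$. Near a
point of $Y_m$ we have $\rho_j=1$ for $j<m$ and $\rho_j=0$ for $j>m$. Hence the
series telescopes:
\[
\PP\tilde v+T_\eps f=T_{t_m}f+\PP(\rho_mv_{t_m})\qquad\text{on }Y_m .
\]
By \eqref{eq:compare}, \eqref{eq:cut} and \eqref{eq:strip}, the $L^p(Y_m)$-norm
of the right-hand side is $\lesssim\|f\|_{L^p(\Sigma_m)}$. We take the
$\ell^p$-norm in $m$ and use
$\|T_\eps f\|_{L^p(X_0)}\lesssim\|f\|_{L^p(\Omega)}$. This proves
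\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}\,{\rm(a)}]
Write $\partial\Omega=\Gamma_1\cup\dots\cup\Gamma_m$ with compact sets
$\Gamma_i$, each contained in a patch. Put $U_0:=\Omega$. For $i=1,\dots,m$ apply
Lemma~\ref{lem:step} with $U=U_{i-1}$, $\Gamma=\bigcup_{l<i}\Gamma_l$ and
$\Gamma'=\Gamma_i$. This yields $U_i$, $R_i$ and $F_i$. With $f_0:=f$ and
$f_i:=R_if_{i-1}$, the operator $Ef:=f_m+\sum_{i=1}^mF_if_{i-1}$ on
$\Omega':=U_m$ has all the required properties.
\end{proof}

\section{Poincar\'e and Korn Inequalities}\label{sec:ineq}

In Theorem~\ref{thm:main}, statement (a) clearly implies (b) and (c). The next
three subsections prove (d)$\Rightarrow$(a), (b)$\Rightarrow$(d) and
(c)$\Rightarrow$(d).

\subsection{Sufficiency of the Range Condition}
We prove a little more than (a). The element of the nullspace can be chosen
linearly, and $u$ need not be smooth.

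\begin{theorem}\label{thm:solve}
Let $\A$ have constant rank over $\R$ and $\C$-stable range, and let $\LL$ be as
in Lemma~\ref{lem:stable}\,{\rm(c)}. Let $\Omega$ be a bounded Lipschitz domain
and $n<q<\infty$. There is a linear map $S$ on $Z^1(\Omega)$ such that
\[
\|Sf\|_{W^{k-1,p}(\Omega)}\le c\,\|f\|_{L^p(\Omega)}\quad(1\le p\le\infty),\qquad
\|Sf\|_{W^{k,p}(\Omega)}\le c_p\|f\|_{L^p(\Omega)}\quad(1<p\le q),
\]
and $u-S\A u\in N(\A;\Omega)$ for all $u\in W^{k-1,1}(\Omega;\R^N)$ with
$\A u\in L^1(\Omega;\R^K)$.
\end{theorem}

\begin{proof}
\emph{Step 1: A parametrix.} For $\xi\in\R^n\setminus\{0\}$ we have
$\im\A[\xi]=\ker\LL[\xi]$, since one space contains the other and both have
dimension $r$. The Moore--Penrose inverses therefore satisfy
\[
\Id=\A[\xi]\A[\xi]^\dagger+\LL[\xi]^\dagger\LL[\xi].
\]
They are homogeneous, and they are smooth away from zero because the ranks are
constant. Let $l$ be the order of $\LL$, and let $\beta\in C_c^\infty(\R^n)$ be
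even and equal to one near zero. Denote by $\Phi$, $\Psi$, $\Psi_0$ the real
convolution kernels of the multipliers $i^{-k}(1-\beta)\A[\xi]^\dagger$,
$i^{-l}(1-\beta)\LL[\xi]^\dagger$ and $\beta$. Then
\begin{equation}\label{eq:param}
H=\A(\Phi*H)+\Psi*\LL H+\Psi_0*H
\end{equation}
for compactly supported distributions $H$. We use three standard facts
\cite[Chapter~VI]{Stein}. The kernels are smooth away from the origin, and
$\Psi_0$ is smooth everywhere. For $j\le k-1$ we have
$D^j\Phi\in L^1_{\rm loc}$, since the corresponding symbols have negative order.
Finally, convolution with $\Phi$ maps $L^p(\R^n)$ boundedly to $W^{k,p}(\R^n)$
for $1<p<\infty$.

Let $E$ and $\Omega'$ be given by Theorem~\ref{thm:ext}(a). Take
$\chi\in C_c^\infty(\Omega')$ with $\chi=1$ near $\overline\Omega$, and put
\[
Gf:=\big(\Phi*(\chi Ef)\big)\big|_\Omega,\qquad\cK f:=f-\A Gf .
\]
Then $G$ satisfies the two estimates claimed for $S$, and $\LL\cK f=0$. The
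distribution $\LL(\chi Ef)$ is supported in $\spt\nabla\chi$, which has positive
distance from $\overline\Omega$. Thus only the smooth part of $\Psi$ enters
\eqref{eq:param} on $\overline\Omega$ for $H=\chi Ef$, and
\begin{equation}\label{eq:smoothing}
\|\cK f\|_{C^1(\overline\Omega)}\lesssim\|\chi Ef\|_{L^1(\R^n)} .
\end{equation}

\emph{Step 2: A right inverse in $L^q$.} By \eqref{eq:smoothing}, $\cK$ is a
compact operator on $Z^q(\Omega)$. Hence $\A G=\Id-\cK$ is a Fredholm operator on
this space. Its range $Y_0$ is closed and of finite codimension, and there is a
bounded right inverse $J\colon Y_0\to Z^q(\Omega)$. The space
$Y:=\A W^{k,q}(\Omega;\R^N)$ satisfies $Y_0\subset Y\subset Z^q(\Omega)$. So
$Y=Y_0\oplus Y_1$ and $Z^q(\Omega)=Y\oplus Y_2$ with finite dimensional
$Y_1,Y_2$. Define $S_0$ as $GJ$ on $Y_0$, as a linear right inverse of $\A$ on
$Y_1$, and as zero on $Y_2$. Then $S_0\colon Z^q(\Omega)\to W^{k,q}(\Omega;\R^N)$
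is bounded, and $\A S_0f=f$ for $f\in Y$. This already gives \eqref{eq:K} for the
exponent $q$.

\emph{Step 3: All exponents.} Put $S:=G+S_0\cK$. By \eqref{eq:smoothing}, the
operator $S_0\cK$ maps $Z^1(\Omega)$ boundedly to $W^{k,q}(\Omega)$, which embeds
into $W^{k-1,\infty}(\Omega)$. So $S$ satisfies both estimates. For $f\in Y$ we
have $\cK f=f-\A Gf\in Y$, and therefore $\A Sf=\A Gf+\cK f=f$. In particular,
$\A S\A u=\A u$ for $u\in C^\infty(\overline\Omega;\R^N)$. A general $u$ as in
the statement is a limit of such maps in the norm
$\|u\|_{W^{k-1,1}}+\|\A u\|_{L^1}$, by a partition of unity, translation and
mollification. The identity passes to the limit.
\end{proof}

\subsection{Necessity for Korn's Inequality}
Here we use the classical reduction to ordinary differential equations on a
half-line. The assertion on the real rank is a local form of the result of
\cite{GuR}.

\begin{proposition}\label{prop:korn}
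Let $\A$ be any operator \eqref{eq:form} which satisfies \eqref{eq:K} on the unit
ball for some $1<p<\infty$. Then $\A$ has constant rank over $\R$ and
$\C$-stable range.
\end{proposition}

\begin{proof}
By scaling, $\inf_\pi\|D^k(u-\pi)\|_{L^p(B)}\le c\|\A u\|_{L^p(B)}$ holds on all
balls $B$ with the same constant. If $|\nu|=1$, $\mu\in C_c^\infty(B;\C^K)$ and
$\A\pi=0$ in $B$, then
\[
\int\mu\cdot\partial_\nu^k\A u\,dx
=(-1)^k\big\langle\partial_\nu^k(u-\pi),\A^*\mu\big\rangle .
\]
The balls $B(-\varrho\nu,\varrho)$, $\varrho\to\infty$, exhaust
$H_\nu:=\{x\cdot\nu<0\}$. With $p'=p/(p-1)$ we obtain
\begin{equation}\label{eq:half}
\Big|\int\mu\cdot\partial_\nu^k\A u\,dx\Big|
\le c\,\|\A^*\mu\|_{L^{p'}(H_\nu)}\|\A u\|_{L^p(H_\nu)}
\end{equation}
for all $\mu\in C_c^\infty(H_\nu;\C^K)$ and all $u\in C^\infty(\R^n;\C^N)$ with
$\A u\in L^p(H_\nu)$. The constant does not depend on $\nu$. Fix a real radial
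function $\phi\in C_c^\infty(B(0,1))$ with $\phi(0)=1$.

First insert $u=\phi(x/L+\nu)e^{i\nu\cdot x}w$ and
$\mu=\phi(x/L+\nu)e^{-i\nu\cdot x}b$ with $w\in\R^N$ and $b\in\R^K$. Dividing by
$L^n$ and letting $L\to\infty$, we get
\[
|b\cdot\A[\nu]w|\le c\,|\A[\nu]^\top b|\,|\A[\nu]w| .
\]
Taking singular vectors for $b$ and $w$, we see that the non-zero singular values
of $\A[\nu]$ are at least $1/c$. So the rank is locally constant on the unit
sphere, and hence constant.

Next let $\zeta$ be as in \eqref{eq:zeta}, and write $t:=x\cdot\nu$ and
$x':=x-t\nu$. For $w\in\C^N$ and $m\in C_c^\infty((-\infty,0);\C^K)$ insert
\[
u=\phi(x'/L)\,e^{\zeta\cdot x}w,\qquad\mu=\phi(x'/L)\,e^{-i\xi\cdot x}m(t)
\]
into \eqref{eq:half}. Divide by $L^{n-1}$ and let $L\to\infty$. The terms
containing derivatives of $\phi$ disappear, and $a:=\A[\zeta]w$ satisfies
\[
|z|^k\Big|\int_\R m(t)\cdot a\,e^{zt}\,dt\Big|
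\le c\,\big\|\A[\nu\partial_t-i\xi]^\top m\big\|_{L^{p'}(\R)}\,
|a|\,(\Re z)^{-1/p}.
\]
Here $c$ is independent of $\zeta$, $w$ and $m$. For fixed $m$, both sides are
continuous in $(\zeta,a)$. So the inequality holds for every limit vector $a$ at
$\zeta$. If $m$ satisfies \eqref{eq:m}, then the right-hand side vanishes. Now
Lemma~\ref{lem:test} applies.
\end{proof}

\subsection{Necessity for Poincar\'e's Inequality}
Inequality \eqref{eq:W} is not scale invariant, and a blow-up gives no
information. We use domains with holes drilled in the direction $\nu$ instead.
They allow us to push a solution of $\A^*\mu=0$ into a half-space, one column at
a time, with only polynomial loss in the frequency.

Throughout this subsection, $\A$ has constant rank over $\R$ and satisfies (c) of
Theorem~\ref{thm:main}. The analytic continuation in the next proof is the one
familiar from Runge-type theorems, cf.~\cite{Mal}.

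\begin{lemma}\label{lem:correct}
Let $|\nu|=1$. Let $W\subset\R^n$ be open with $\{x\cdot\nu<0\}\subset W$ and
$W-h\nu\subset W$ for all $h\ge0$. Let $X\subset\R^n$ and $X_0\subset W$ be
compact. Then there are a compact set $X'\subset W$, $s\in\mathbb N_0$ and $c>0$
with the following property. For every $\mu\in C_c^\infty(\R^n;\C^K)$ with
$\spt\mu\subset X$ and $\spt\A^*\mu\subset X_0$ there is a distribution $\mu'$,
supported in $X'$, such that $\A^*\mu'=\A^*\mu$ and
\begin{equation}\label{eq:correct}
|\langle\mu',f\rangle|\le c\,\|\A^*\mu\|_{L^\infty}\|f\|_{C^s(X')}
\qquad\text{for all }f\in C^\infty(\R^n;\C^K).
\end{equation}
\end{lemma}

\begin{proof}
Choose $h_0>0$ with $X-h_0\nu\subset\{x\cdot\nu<0\}$. The set $W$ is connected.
So there is a bounded smooth domain $\Omega$ with
\[
(X-h_0\nu)\cup\bigcup_{0\le h\le h_0}(X_0-h\nu)\subset\Omega,\qquad
X':=\overline\Omega\subset W .
\]
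Put $\Lambda:=\A^*\mu$. We claim that $\langle\pi,\Lambda\rangle=0$ for all
$\pi\in N(\A;\Omega)$.

Consider $\vartheta(y):=\langle\pi,\Lambda(\cdot-y)\rangle$ on the open set
$\{y\colon X_0+y\subset\Omega\}$, which contains the segment from $0$ to
$-h_0\nu$. Let $g$ and $\G$ be given by Lemma~\ref{lem:alg}(a) for $\A$.
Transposing $\A\G\A=g(\partial)\A$ gives
$g(\partial)\Lambda=\A^*(\G^*\Lambda)$, and $\G^*\Lambda$ is supported in $X_0$.
Since $\A\pi=0$, it follows that $g(\partial)\vartheta=0$. The scalar operator
$g(\partial)$ is elliptic, so $\vartheta$ is real analytic. For $y$ near
$-h_0\nu$ we have $\mu(\cdot-y)\in C_c^\infty(\Omega)$, and thus
$\vartheta(y)=0$. Therefore $\vartheta(0)=0$, as claimed.

The claim and \eqref{eq:W} on $\Omega$ yield, for all
$u\in C^\infty(\R^n;\C^N)$,
\[
\Big|\int_{\R^n}\mu\cdot\A u\,dx\Big|=\Big|\int_\Omega\Lambda\cdot u\,dx\Big|
\le c\,\|\Lambda\|_{L^\infty}\|\A u\|_{C^s(X')} .
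\]
By the Hahn--Banach theorem, the functional $\A u\mapsto\int\mu\cdot\A u$ extends
to a functional $\mu'$ on $C^\infty(\R^n;\C^K)$ which satisfies
\eqref{eq:correct}. This is a distribution supported in $X'$, and
$\A^*\mu'=\A^*\mu$.
\end{proof}

\begin{proposition}\label{prop:poinc}
Under the assumptions of this subsection, $\A$ has $\C$-stable range.
\end{proposition}

\begin{proof}
Let $\zeta=z\nu+i\xi$, $a$ and $m$ be as in Lemma~\ref{lem:test}. We have to show
that $\kappa:=\int m(t)\cdot a\,e^{zt}\,dt$ vanishes.

\emph{Step 1: A periodic invariant.} Use orthonormal coordinates
$x=(x',t)\in\R^{n-1}\times\R$ with $t=x\cdot\nu$ and $\xi=|\xi|e_1$. Let
$\lambda\ge1$ run through a sequence tending to infinity with
$\lambda|\xi|\in2\pi\Z$. By \emph{periodic} we mean $\Z^{n-1}$-periodic in $x'$.
Thus $e^{\lambda\zeta\cdot x}$ is periodic. Write
$\Per\sigma:=\sum_{b\in\Z^{n-1}}\sigma(\cdot-(b,0))$. For a smooth periodic field
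$\mu$ whose support is bounded in $t$, put
\[
I_\lambda(\mu):=\int_{[0,1]^{n-1}\times\R}\mu\cdot a\,e^{\lambda\zeta\cdot x}\,dx .
\]
Let $\sigma\in C_c^\infty(\R^n;\C^K)$ with $\A^*\sigma=0$. Then $\sigma$
annihilates the fields
$\A[\zeta_j]w_je^{\lambda\zeta_j\cdot x}
=\lambda^{-k}\A(w_je^{\lambda\zeta_j\cdot x})$.
As $a$ is a limit vector at $\zeta$, we conclude that
\begin{equation}\label{eq:inv1}
I_\lambda(\Per\sigma)=\int_{\R^n}\sigma\cdot a\,e^{\lambda\zeta\cdot x}\,dx=0 .
\end{equation}
Moreover, if $\eta_\lambda$ is a standard mollifier of radius $\lambda^{-2}$,
then
\begin{equation}\label{eq:inv2}
I_\lambda(\eta_\lambda*\mu)=c_\lambda I_\lambda(\mu),\qquad
c_\lambda:=\int\eta_\lambda\,e^{\lambda\zeta\cdot x}\,dx\to1 .
\end{equation}

\emph{Step 2: Clearing columns.} Divide $[0,1]^{n-1}$ into closed cubes
$Q_1,\dots,Q_J$ of side length $\frac12$. Put $F_0:=\emptyset$ and
\[
F_j:=\big((Q_1\cup\dots\cup Q_j)+\Z^{n-1}\big)\times[0,\infty),
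\qquad\text{so that}\quad F_J=\{t\ge0\}.
\]
For $j=0,\dots,J$ and all large $\lambda$ we construct smooth periodic fields
$\mu_\lambda^j$ with $\A^*\mu^j_\lambda=0$ in $\R^n$ and the following
properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item They are supported in a closed periodic set $S_j$ which is independent of
$\lambda$, bounded in $t$, and disjoint from $F_j$.
\item For each $l\ge0$, the norm $\|D^l\mu_\lambda^j\|_{L^\infty}$ grows at most
like a power of $\lambda$.
\item $I_\lambda(\mu^j_\lambda)=(c_\lambda)^j\,\lambda^{-1}e^{\lambda z}\kappa$.
\end{enumerate}
We start with $\mu^0_\lambda(x):=e^{-i\lambda\xi\cdot x}m(\lambda(t-1))$. By
\eqref{eq:m} and homogeneity, $\A^*\mu_\lambda^0=0$. Properties (i)--(iii) are
immediate.

Suppose that $\mu:=\mu_\lambda^{j-1}$ has been constructed. Choose a smooth
function $\theta=\theta(x')$ which equals one near $Q_j$ and is supported in the
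concentric cube of side length $\frac34$. Then $\theta\mu$ is supported in the
compact set $X:=S_{j-1}\cap(\spt\theta\times\R)$. Since $\A^*\mu=0$, the field
$\A^*(\theta\mu)$ is supported in $X_0:=S_{j-1}\cap(\spt\nabla\theta\times\R)$.
This set meets neither $F_{j-1}$ nor $(Q_j+\Z^{n-1})\times\R$. So
Lemma~\ref{lem:correct} applies to $\theta\mu$ with $W:=\R^n\setminus F_j$. It
provides a distribution $\mu'$ such that $\sigma:=\theta\mu-\mu'$ has compact
support and $\A^*\sigma=0$. The set $X'$ and the constants $s,c$ do not depend on
$\lambda$. Define
\[
\mu_\lambda^j:=\eta_\lambda*(\mu-\Per\sigma)
=\eta_\lambda*\big((1-\Per\theta)\mu+\Per\mu'\big).
\]
This field is smooth, periodic and annihilated by $\A^*$.

The function $1-\Per\theta$ vanishes near $Q_j+\Z^{n-1}$, the field $\mu$ is
supported in $S_{j-1}$, and $X'$ does not meet the periodic set $F_j$. So the
last bracket is supported in a fixed closed periodic set which is bounded in $t$
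and disjoint from $F_j$. By periodicity, this set has positive distance from
$F_j$. This gives (i) for large $\lambda$. Property (ii) follows from
\eqref{eq:correct}, from (ii) for $\mu$, and from the polynomial bounds on the
derivatives of $\eta_\lambda$. Property (iii) follows from \eqref{eq:inv2} and
from \eqref{eq:inv1} applied to $\eta_\lambda*\sigma$.

\emph{Step 3: Conclusion.} The fields $\mu^J_\lambda$ are supported in a fixed
slab within $\{t<0\}$, where $|e^{\lambda\zeta\cdot x}|\le1$. By (ii),
$|I_\lambda(\mu_\lambda^J)|$ grows at most like a power of $\lambda$. Since
$\Re z>0$, this is compatible with (iii) only if $\kappa=0$.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\subsection{Necessity for the Extension Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ext}\,{\rm(b)}]
We may assume that $\LL$ is non-zero and of positive order. Take $g$ and $\G$
from Lemma~\ref{lem:alg}(a), and put $\A:=g(\partial)\Id-\G\LL$. Then $\LL\A=0$
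and $\A[\xi]=g(\xi)\Id$ on $\ker\LL[\xi]$. Hence $\im\A[\xi]=\ker\LL[\xi]$ for
real $\xi\ne0$. Let $r$ be the dimension of these spaces.

If $r>0$, then Steps 1 and 2 in the proof of Theorem~\ref{thm:solve} apply with
$q=p$ and the given extension operator $E$. Indeed, they use only this identity
of real symbols and the boundedness of $E$ in $L^q$ to establish \eqref{eq:K}. So
$\A$ satisfies \eqref{eq:K} on $B$. By Proposition~\ref{prop:korn} and
Lemma~\ref{lem:stable} there is an operator $\LL'$ with $\LL'\A=0$ and
$\dim\ker\LL'[\zeta]=r$ for all complex $\zeta\ne0$. If $r=0$, then $\LL':=\Id$
has these properties.

We have $g(\partial)\LL'=\LL'\G\LL$. So for $f\in Z^p(B)$ the components of
$\LL'Ef$ solve an elliptic equation in $B'$. Interior estimates give
\[
\|\LL'f\|_{C^1(\overline B)}\lesssim\|Ef\|_{L^p(B')}\lesssim\|f\|_{L^p(B)} .
\]
Insert $f=a\,e^{\lambda\zeta\cdot x}$ with $\zeta\ne0$ and $a\in\ker\LL[\zeta]$,
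and let $\lambda\to\infty$. This yields $\LL'[\zeta]a=0$. Hence
$\dim\ker\LL[\zeta]\le r$ for all complex $\zeta\ne0$. The rank of $\LL$ is
maximal at real frequencies, so equality holds.
\end{proof}

\section{The Poincar\'e Inequality on Balls}\label{sec:ball}

Part (a) of Theorem~\ref{thm:ball} follows from Theorem~\ref{thm:main} and
Example~\ref{ex:ops}(c). For part (b) we use that a cap of the ball of depth
$\lambda^{-1}$ has width of order $\lambda^{-1/2}$. An equation that trades a
tangential derivative for a normal one therefore costs a factor $\lambda^{1/2}$.
We chain many such equations.

\begin{proof}[Proof of Theorem~\ref{thm:ball}\,{\rm(b)}]
We only use that $\Omega$ is bounded and
$B(0,1)\subset\Omega\subset\{x_1<1\}$. Put $m:=2s+2k+n+2$. For
$u=(u_1,\dots,u_m)\colon\R^n\to\C^m\cong\R^{2m}$ set $u_{m+1}:=0$ and
\[
\B u:=\big((\partial_1+i\partial_2)u_l,\ \ \partial_3u_l-\partial_1u_{l+1},\ \
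\partial_4u_l,\ \dots,\ \partial_nu_l\big)_{l=1,\dots,m},\qquad
\A:=D^{k-1}\B .
\]
Suppose that $\B[\xi]w=0$ with $\xi\in\R^n$ and $w\ne0$. The first group of
components gives $\xi_1=\xi_2=0$, and then the others give
$\xi_3=\dots=\xi_n=0$. So $\B$ and $\A$ are elliptic. In particular, every
$\pi\in N(\A;\Omega)$ is smooth. In the identity
\[
\partial_3^m\pi_1=\sum_{l=1}^m\partial_3^{m-l}\partial_1^{l-1}
\big(\partial_3\pi_l-\partial_1\pi_{l+1}\big),
\]
the right-hand side consists of derivatives of $\B\pi$ of order $m-1\ge k-1$.
Hence it vanishes. So, for every $j$, the function $\partial_1^j\pi_1$ is a
polynomial of degree less than $m$ on each segment in $\Omega$ parallel to $e_3$.

For $\lambda\ge2$ define $u^\lambda$ by
\[
u_l^\lambda(x):=\lambda^{1-l}\,\frac{x_3^{\,m+1-l}}{(m+1-l)!}\,
e^{\lambda(x_1+ix_2-1)},\qquad l=1,\dots,m .
\]
The only non-zero component of $\B u^\lambda$ is
$\partial_3u^\lambda_m=\lambda^{1-m}e^{\lambda(x_1+ix_2-1)}$. Since $x_1<1$ in
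$\Omega$,
\begin{equation}\label{eq:upper}
\|\A u^\lambda\|_{C^s(\overline\Omega)}\lesssim\lambda^{s+k-m}
=\lambda^{-(s+k+n+2)} .
\end{equation}

Put $h:=(n\lambda)^{-1/2}$. The box
$P:=(1-\frac2\lambda,1-\frac1\lambda)\times(-h,h)^{n-1}$ lies in the unit ball.
On $P$ we have $\partial_1^ju_1^\lambda=b\,x_3^m$, where $b$ is independent of
$x_3$ and $|b|\ge e^{-2}/m!$. By scaling there is $c_m>0$ such that
$\int_{-h}^h|\tau^m-q(\tau)|\,d\tau\ge c_mh^{m+1}$ for all complex polynomials
$q$ of degree less than $m$. We apply this on the segments of $P$ parallel to
$e_3$. For every $\pi\in N(\A;\Omega)$ we obtain
\[
\|D^j(u^\lambda-\pi)\|_{L^1(\Omega)}\gtrsim\lambda^{-1}h^{n-2}h^{m+1}
\gtrsim\lambda^{-(m+n+1)/2}=\lambda^{-(s+k+n+3/2)} .
\]
This exceeds the bound \eqref{eq:upper} by the factor $\lambda^{1/2}$, which is
unbounded.
\end{proof}

\end{document}
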